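\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Ql}{{\QQ_l}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Frob}{\mathrm{Frob}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{A short proof that smooth proper stacks with polynomial point
count have Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

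The purpose of this note is to give a short proof of a theorem of van
den Bogaart and Edixhoven \cite[Thm.~2.1]{BE}. The theorem concerns a
Deligne-Mumford stack that is smooth and proper over a non-empty open
$U\subset\Spec\ZZ$ and whose number of points over~$\FF_q$ is, up to a
small error, a polynomial in~$q$. It says that the $l$-adic cohomology
vanishes in odd degrees and that, in degree~$2j$, its
semi-simplification is a sum of copies of~$\Ql(-j)$. For $U=\Spec\ZZ$ it
says moreover that the cohomology is semi-simple. We prove all of this,
and obtain semi-simplicity for every~$U$; see Theorem~\ref{thm:main}.

Semi-simplicity is the hard part. In~\cite{BE} it is derived from de
Jong's semi-stable alterations, Tsuji's semi-stable comparison theorem,
the Colmez-Fontaine equivalence, a computation of extensions of filtered
$(\varphi,N)$-modules, and Minkowski's theorem. We replace these by the
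following argument. By the Kronecker-Weber theorem, a non-split
extension of the trivial representation of $\Gal(\Qbar/\QQ)$ by itself
factors through the $l$-adic cyclotomic character. If it occurs in
cohomology, a ratio of two Hodge-Tate coordinates is an element~$x$ of
the completion of $\Ql(\mu_{l^\infty})$ that is conjugate to~$x+1$. This
is impossible, because taking the mean of the conjugates is a continuous
operation on~$\Ql(\mu_{l^\infty})$.

The rest of the proof also becomes shorter. The error term is removed by
one interpolation polynomial, with no induction and no recurrence on a
torus. A single smooth cover of the generic fibre serves at all primes,
$l$~included. We still need Deligne's purity theorem, as does~\cite{BE},
and Faltings' Hodge-Tate decomposition, which is weaker than the
comparison results used there. The corollary on Hodge structures in
\cite[\S5]{BE} is not discussed here.

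\subsection*{Notation, conventions}
For stacks we follow~\cite{LMB}. A stack of pure dimension~$d$ is
understood to be non-empty. In $\#\X(\FF_q)$, the isomorphism class of
an object~$\xi$ is counted with weight $1/|\Aut(\xi)|$. Cohomology is
\'etale cohomology. Representations are continuous and of finite
dimension over~$\Ql$. We write $G=\Gal(\Qbar/\QQ)$, we denote the
$l$-adic cyclotomic character by $\chi\colon G\to\ZZ_l^\times$, and
$\Frob_p$ is a geometric Frobenius element at~$p$. Thus, for $p\ne l$,
$\Frob_p$ acts on $\Ql(-j)$ by~$p^j$.

\subsection*{Related work}
The plan of combining the trace formula, purity, duality and
Chebotarev's theorem is that of~\cite{BE}, and so is the content of
Section~\ref{sec:stacks}. That section is shorter than its counterpart
only because duality for stacks can now be quoted. Bergstr\"om, Faber
and Payne \cite[Prop.~3.1]{BFP} give a variant for a single prime, based
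on \cite[Lemma~4.1]{BE}, and apply it to moduli of stable curves. Our
substitute, Lemma~\ref{lemma:sums}, adapts the usual proof that distinct
geometric progressions are linearly independent.

The statement of Lemma~\ref{lemma:split} is known. According
to~\cite{BE}, a result close to their splitting lemma is due to Kisin
and Wortmann~\cite{KW}. The closest argument that we know is that of Ito
and Zou \cite[Lemma~2.1]{IZ}. They show, over any number field, that an
extension of $\Ql$ by~$\Ql$ splits if it is Hodge-Tate above~$l$; this
too would remove the condition $U=\Spec\ZZ$. Their proof uses local and
global class field theory and Sen's theorem~\cite{Sen} that inertia has
finite image on a Hodge-Tate representation of weight zero. Sen's
theorem contains the local difficulty, and we do not use it: over~$\QQ$
the traces of roots of unity suffice. The averaging map is Tate's
normalised trace, and the obstruction it detects is his non-zero class
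$\log\chi$ \cite[\S3]{Tate}; none of his ramification estimates are
needed for the case at hand. Finally, Moonen~\cite{Moonen} combines the
cyclotomic $\ZZ_l$-extension of~$\QQ$ with the Hodge-Tate decomposition
in a similar way, for multiplicative characters.

\section{Results}

\begin{theorem}\label{thm:main}
Let $U\subset\Spec\ZZ$ be open and non-empty, and let $\X$ be a
Deligne-Mumford stack over~$\ZZ$ whose restriction to~$U$ is smooth,
proper and of pure relative dimension~$d\ge0$. Suppose given a set $S$
of primes of Dirichlet density~$1$ and a polynomial
$P=\sum_jP_jt^j\in\QQ[t]$ such that, for each $p\in S$,
\begin{equation}\tag{$*$}
\#\X(\FF_{p^n})=P(p^n)+o(p^{nd/2})\qquad(n\to\infty).
\end{equation}
Then $P$ has degree~$d$. Among the polynomials that satisfy~$(*)$,
exactly one, say $B=\sum_jB_jt^j$, has $B_j=B_{d-j}$ for $0\le j\le d$.
The $B_j$ are non-negative integers, and $\#\X(\FF_{p^n})=B(p^n)$
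whenever $p\in U$ and $n\ge1$. For each prime~$l$ and each $j\ge0$ we
have
$$\rH^{2j+1}(\X_\Qbar,\Ql)=0\qquad\text{and}\qquad
  \rH^{2j}(\X_\Qbar,\Ql)\simeq\Ql(-j)^{B_j}$$
as representations of~$G$.
\end{theorem}

This contains \cite[Thm.~2.1]{BE}, where the last isomorphism is
asserted only after semi-simplification unless $U=\Spec\ZZ$. Note that
Frobenius eigenvalues and ramification away from~$l$ cannot detect
semi-simplicity. The representation
$\bigl(\begin{smallmatrix}1&\log\chi\\0&1\end{smallmatrix}\bigr)$ is
unramified outside~$l$ and has all eigenvalues equal to~$1$, yet it is
not trivial.

\section{Some Facts on Stacks}\label{sec:stacks}

We use the standard formalism of \'etale cohomology for separated
Deligne-Mumford stacks of finite type over a noetherian base on which
$l$ is invertible (\cite[\S18]{LMB}, \cite{LO}, \cite[\S\S2,~6]{Zheng}).
In particular we use the following facts about such a stack~$\Z$.
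\begin{itemize}
\item \emph{Proper base change.} If $\Z$ is proper over a strictly
henselian local ring, the cohomology of a bounded below complex of
sheaves of $\ZZ/l^m\ZZ$-modules on~$\Z$ is that of its restriction to
the closed fibre.
\item \emph{Vanishing.} Over an algebraically closed field,
$\rH^i_c(\Z,\Ql)$ has finite dimension, and is zero for $i>2\dim\Z$.
\item \emph{Poincar\'e duality.} If $\Z$ is smooth and proper over~$\QQ$
of pure dimension~$d$, then cup product followed by the trace map is a
perfect $G$-equivariant pairing
$\rH^i(\Z_\Qbar,\Ql)\times\rH^{2d-i}(\Z_\Qbar,\Ql)\to\Ql(-d)$.
\item \emph{Trace formula} (\cite{Behrend}; in this form
\cite[Thm.~1.1]{Sun}). Over~$\FF_q$, the number $\#\Z(\FF_q)$ is the
alternating sum of the traces of geometric Frobenius on the
$\rH^i_c(\Z_{\overline\FF_q},\Ql)$.
\end{itemize}

From now on $\X$, $U$ and $d$ are as in Theorem~\ref{thm:main}, $l$ is a
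prime, and $H^i=\rH^i(\X_\Qbar,\Ql)$. Hypothesis~$(*)$ plays no role in
this section.

\begin{proposition}\label{prop:stacks}
\leavevmode
\begin{itemize}
\item[i)] Let $p\in U$ be a prime different from~$l$. Then the $H^i$ are
unramified at~$p$, and for all $n\ge1$
\begin{equation}\label{eq:trace}
\#\X(\FF_{p^n})=\sum_{i=0}^{2d}(-1)^i\Tr(\Frob_p^n,H^i).
\end{equation}
\item[ii)] There is a smooth projective $\QQ$-scheme~$Y$ such that every
$H^i$ is isomorphic to a subrepresentation of $\rH^i(Y_\Qbar,\Ql)$.
\end{itemize}
\end{proposition}

\begin{proof}
i) Let $A\subset\Qbar$ be a strict henselisation of $\ZZ$ at~$p$, let
$u\colon\X_\Qbar\to\X_A$ be the natural map, and put
$\Lambda=\ZZ/l^m\ZZ$. The map $\Lambda\to\rR u_*\Lambda$ is an
isomorphism along the closed fibre. Indeed, this can be checked on an
\'etale chart, where it is the local acyclicity of smooth morphisms of
schemes \cite[XV, Thm.~2.1]{SGA4}. Proper base change now gives
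$\rH^i(\X_\Qbar,\Lambda)\simeq\rH^i(\X_{\overline\FF_p},\Lambda)$,
compatibly with the decomposition group. Pass to $\Ql$-coefficients and
apply the trace formula.

ii) By \cite[Thm.~16.6]{LMB}, some scheme maps finitely onto~$\X_\QQ$.
Apply Chow's lemma and resolution of singularities to its reduced
irreducible components of dimension~$d$. This gives a smooth projective
$Y$ of pure dimension~$d$ and a surjection $f\colon Y\to\X_\QQ$ that is
generically finite on each component. As the characteristic is zero, $f$
is finite \'etale over a dense open substack~$\W$.

The complements of $\W$ and $f^{-1}\W$ have dimension less than~$d$. So,
by excision and vanishing, $f^*$ is identified in degree~$2d$ with
$$\rH^{2d}_c(\W_\Qbar,\Ql)\longrightarrow\rH^{2d}_c(\W_\Qbar,f_*\Ql).$$
This map is injective, since over~$\W$ the trace of~$f$ divided by its
degree splits $\Ql\to f_*\Ql$. Now let $a\in H^i$ be non-zero. Duality
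gives $b\in H^{2d-i}$ with $a\cup b\ne0$. Then
$f^*a\cup f^*b=f^*(a\cup b)\ne0$, and hence $f^*a\ne0$.
\end{proof}

\section{Proof of the Main Theorem}

We first record the lemma that disposes of the error term.

\begin{lemma}\label{lemma:sums}
Let $\alpha_1,\dots,\alpha_r$ be distinct complex numbers, let
$m_1,\dots,m_r\in\CC$, and let $R>0$. If $s_n=\sum_km_k\alpha_k^n$ is
$o(R^n)$ as $n\to\infty$, then $m_k=0$ whenever $|\alpha_k|\ge R$.
\end{lemma}

\begin{proof}
Choose a polynomial $\sum_eq_et^e$ with value $1$ at~$\alpha_k$ and value
$0$ at the other~$\alpha$'s. Then
$m_k\alpha_k^n=\sum_eq_es_{n+e}=o(R^n)$.
\end{proof}

Let $P$ be any polynomial satisfying~$(*)$, and take $Y$ as in
Prop.~\ref{prop:stacks}. Let $S'$ consist of the primes $p\ne l$ in
$S\cap U$ at which $Y$ has a smooth projective model. It omits only
finitely many primes of~$S$, so it has density~$1$. Fix an embedding
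$\Ql\to\CC$. For $p\in S'$, Deligne's theorem \cite[Thm.~1.6]{Deligne}
and smooth proper base change show that the eigenvalues of $\Frob_p$ on
$\rH^i(Y_\Qbar,\Ql)$, and hence those on~$H^i$, have absolute
value~$p^{i/2}$.

Let $p\in S'$, and write $m_i(\alpha)$ for the multiplicity of $\alpha$
as a root of the characteristic polynomial of $\Frob_p$ on~$H^i$. By
(\ref{eq:trace}) and~$(*)$,
$$\sum_i\sum_\alpha(-1)^im_i(\alpha)\,\alpha^n-\sum_jP_j\,(p^j)^n
  =o(p^{nd/2}).$$
Take $i\ge d$ and $|\alpha|=p^{i/2}$. No degree other than~$i$
contributes to the coefficient of~$\alpha^n$, so Lemma~\ref{lemma:sums}
with $R=p^{d/2}$ gives
$$(-1)^im_i(\alpha)=
\begin{cases}
P_{i/2},&\text{if $i$ is even and $\alpha=p^{i/2}$,}\\
0,&\text{otherwise.}
\end{cases}$$
Hence $H^i=0$ for odd $i\ge d$. For $2j\ge d$, the twist $H^{2j}(j)$ has
dimension~$P_j$, and $\Frob_p$ acts unipotently on it.

By Chebotarev's theorem, each conjugacy class in a finite continuous
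quotient of~$G$ is the Frobenius class of a set of primes of positive
density. Such a set meets~$S'$. The conjugates of the $\Frob_p$ with
$p\in S'$ are therefore dense in the image of $G$ in
$\mathrm{GL}(H^{2j}(j))$. As unipotence is a closed condition, every
element of~$G$ acts unipotently on $H^{2j}(j)$ when $2j\ge d$.

\medskip

We now show that this action is trivial. Embed $\Qbar$
in~$\overline\QQ_l$ and let $D=\Gal(\overline\QQ_l/\Ql)\subset G$. Let
$C$ be the completion of~$\overline\QQ_l$, and let $C(n)$ denote $C$
with $g\in D$ acting by $z\mapsto\chi(g)^ng(z)$. We quote four theorems.
\begin{itemize}
\item \emph{Kolchin} \cite[Part~I, Ch.~V]{SerreLie}. A group of unipotent
automorphisms of a non-zero finite dimensional vector space fixes a
non-zero vector.
\item \emph{Kronecker-Weber} \cite[Thm.~14.1]{Washington}. The maximal
abelian extension of~$\QQ$ is generated by the roots of unity. Its
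Galois group is thus $\prod_p\ZZ_p^\times$.
\item \emph{Hodge-Tate decomposition} \cite{Faltings}. For $Y$ smooth
and projective over~$\QQ$, the space $\rH^i(Y_\Qbar,\Ql)\otimes_\Ql C$,
with the diagonal action of~$D$, is isomorphic to a finite direct sum of
modules $C(n)$ with $n\in\ZZ$.
\item \emph{Ax-Sen-Tate} \cite{Ax}. The fixed field in~$C$ of a closed
subgroup of~$D$ is the closure of its fixed field in~$\overline\QQ_l$.
\end{itemize}
Recall also that the cyclotomic polynomials of $l$-power order are
irreducible over~$\Ql$, so that $\chi(D)=\ZZ_l^\times$, and that the ring
of integers of $F=\Ql(\mu_{l^\infty})$ is spanned over~$\ZZ_l$
by~$\mu_{l^\infty}$ \cite[Ch.~IV, \S4]{SerreLF}.

\begin{lemma}\label{lemma:split}
Let $Y$ be smooth and projective over~$\QQ$, and let $V$ be a
$G$-subrepresentation of some $\rH^i(Y_\Qbar,\Ql)(j)$. If every element
of~$G$ acts unipotently on~$V$, then $G$ acts trivially on~$V$.
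\end{lemma}

\begin{proof}
Suppose that $V^G\ne V$. Kolchin's theorem for $V/V^G$ gives a vector
$v\notin V^G$ such that $c(g)=gv-v$ lies in~$V^G$ for all $g\in G$. Then
$c\colon G\to V^G$ is a non-zero continuous homomorphism. By
Kronecker-Weber it factors through $\prod_p\ZZ_p^\times$. Its image is a
compact subgroup of a $\Ql$-vector space, hence is pro-$l$ and
torsion-free. For $p\ne l$ the factor $\ZZ_p^\times$ has a pro-$p$
subgroup of finite index, so $c$ kills it. By continuity, $c$ factors
through~$\chi$. Since $\chi(D)=\ZZ_l^\times$, there is a $g_0\in D$ with
$w=c(g_0)\ne0$.

Twist the Hodge-Tate decomposition by~$j$ and project to a summand in
which $w$ has a non-zero component. We obtain a $\Ql$-linear
$D$-equivariant map $\pi\colon V\to C(n)$ with $\pi(w)\ne0$. Put
$x=\pi(v)/\pi(w)\in C$. For $g\in D$ the factors $\chi(g)^n$ cancel in
this ratio, and $gw=w$, so
$$g(x)=\frac{\pi(gv)}{\pi(gw)}=x+\frac{\pi(c(g))}{\pi(w)}.$$
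In particular $g_0(x)=x+1$, and $x$ is fixed by $D\cap\ker\chi$. By
Ax-Sen-Tate, $x$ lies in the closure $\widehat F$ of $F$ in~$C$.

For $a\in F$ let $\tau(a)\in\Ql$ be the mean of its conjugates, that is,
$\tau(a)=\Tr_{L/\Ql}(a)/[L:\Ql]$ for any finite extension $L$ of~$\Ql$
containing~$a$. The map $\tau$ is $\Ql$-linear and $D$-invariant. On a
root of unity of order $1$, of order~$l$, or of order $l^m$ with
$m\ge2$, it takes the value
$$1,\qquad-\frac1{l-1},\qquad\text{or}\qquad0,$$
respectively. These values lie in~$\ZZ_l$, so $\tau$ sends the ring of
integers of~$F$ into~$\ZZ_l$. Hence $\tau$ is continuous, and it extends
to a $D$-invariant linear map $\widehat F\to\Ql$. But then
$$\tau(x)=\tau(g_0(x))=\tau(x)+1,$$
a contradiction.
\end{proof}

By Prop.~\ref{prop:stacks}(ii), the lemma applies to $V=H^{2j}(j)$ for
$2j\ge d$. It gives $H^{2j}\simeq\Ql(-j)^{P_j}$ for these~$j$. Define
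$$B=\sum_{j=0}^dB_jt^j,\qquad B_j=\dim H^{2j}.$$
Poincar\'e duality carries our results from the degrees~$\ge d$ to the
degrees~$\le d$. Thus all odd cohomology vanishes,
$H^{2j}\simeq\Ql(-j)^{B_j}$ for every~$j$, and $B_j=B_{d-j}$ for
$0\le j\le d$.

We have $P_j=B_j$ for all $j\ge d/2$. These coefficients are zero for
$j>d$, while $B_d=B_0>0$; so $P$ has degree~$d$. Moreover $P-B$ involves
only powers $t^j$ with $j<d/2$, so $B$ satisfies~$(*)$. As $P$ was an
arbitrary solution of~$(*)$, every solution agrees with $B$ in
degrees~$\ge d/2$, and $B$ is the only symmetric one. This description
shows that $B$ does not depend on~$l$. Finally, given a prime $p\in U$,
choose $l\ne p$. Then (\ref{eq:trace}) reads $\#\X(\FF_{p^n})=B(p^n)$ for
all $n\ge1$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
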